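\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Nef thresholds and algebraic non-hyperbolicity\\[1mm]
of hyperk\"ahler manifolds\\[4mm]}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.05\linewidth}
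\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract.}
Kamenova and Verbitsky showed that a projective hyperk\"ahler manifold
cannot be algebraically hyperbolic if its Picard rank is at least 3, nor,
granting the SYZ conjecture, if it is 2. We give a short proof which uses
neither the Torelli theorem nor arithmetic groups. The adjunction formula
forces all nef thresholds of an algebraically hyperbolic manifold with
trivial canonical bundle to be rational. In Picard rank at least 3, the
Fujiki relation would then make $\sqrt2$ rational. Their theorem on
automorphism groups follows as a corollary.
\end{minipage}}

\section{Introduction}

In \cite{KV} L. Kamenova and M. Verbitsky asked whether a projective
hyperk\"ahler manifold can be algebraically hyperbolic
(Definition~\ref{hyp}), and gave two criteria which rule this out. This note
contains a simpler proof of both. The first concerns automorphisms.

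\begin{theorem}[{\cite[Theorem 1.1]{KV}}]\label{aut}
An algebraically hyperbolic projective hyperk\"ahler manifold has only
finitely many automorphisms.
\end{theorem}

The second is their main result.

\begin{theorem}[{\cite[Theorem 1.2]{KV}}]\label{main}
No projective hyperk\"ahler manifold of Picard rank $\rho\geq3$ is
algebraically hyperbolic. The same is true for $\rho=2$, provided that the
manifold satisfies the SYZ conjecture (Conjecture~\ref{syz}).
\end{theorem}

The proof in \cite{KV} obtains curves of large degree by moving one curve
with an infinite group of automorphisms. To construct this group it needs
the Huybrechts--Boucksom description of the K\"ahler cone, the global Torelli
theorem, the finiteness of the action on the transcendental lattice, the
Borel--Harish-Chandra theorem and Borel density. Rank two requires a separate
result on binary quadratic forms.

None of these is used below. We take complete intersection curves cut out
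by ample line bundles close to the boundary of the nef cone. Their ratio of
genus to degree is at most a constant times the distance from the bundle to
the boundary, and along an irrational boundary ray this distance can be made
arbitrarily small (Proposition~\ref{rational}). This step rests on three
textbook facts about arbitrary projective manifolds (Theorem~\ref{facts}).
For $\rho\geq3$, the only further input is the Fujiki relation, together
with the signature of the quadratic form appearing in it.

Several ideas are borrowed. Complete intersection curves, moved by
automorphisms, are used in \cite{BKV}, where Theorem~\ref{aut} is extended to
all projective manifolds. The vanishing statement in
Proposition~\ref{rational} is a known consequence of the cone theorem; see
Diverio and Ferretti \cite[Proposition 2.1]{DF}. Approximating a nef threshold
by fractions is the device behind the rationality theorem of Mori theory
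\cite[Theorem 3.5]{KM}. For $\rho=2$, K. Oguiso \cite[Theorem 1.3]{O} related
irrational boundary rays to infinite automorphism groups by way of the
Torelli theorem. Lagrangian fibrations are treated by isogenies, as in
\cite{KV}. The new point is the estimate \eqref{ratio}, which leads from an
irrational threshold directly to non-hyperbolicity.

\section{Basic notions}

\begin{definition}
By a {\em hyperk\"ahler manifold} we mean a simply connected compact
K\"ahler manifold $M$ whose space of holomorphic 2-forms is spanned by a
symplectic form. Its dimension is an even number $2n$, and its canonical
bundle is trivial.
\end{definition}

The {\em Beauville--Bogomolov--Fujiki form} is an integral quadratic form
$q$ on $H^2(M,\Z)$. For some $c>0$ it satisfies the {\em Fujiki relation}
\begin{equation}\label{fujiki}
\alpha^{2n}=c\,q(\alpha)^n,\qquad \alpha\in H^2(M,\R).
\end{equation}
If $H$ is ample, then $q(H)>0$, and $q$ is negative definite on the
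orthogonal complement $H^\perp$ in the rational N\'eron--Severi space
$\NS(M)_\Q$ (see \cite{B}, \cite{F}). The dimension of $\NS(M)_\Q$ is the
{\em Picard rank} $\rho$.

\medskip

A {\em Lagrangian fibration} is a surjective morphism from $M$ to a normal
variety whose fibers are connected and whose general fiber is Lagrangian.
For projective $M$ the general fiber is an abelian variety of dimension $n$
(see \cite{Mat}). We need only the following weak form of the conjecture
assumed in \cite{KV}.

\begin{conjecture}[SYZ]\label{syz}
A projective hyperk\"ahler manifold which carries a non-trivial nef line
bundle $L$ with $q(L)=0$ is birational to a hyperk\"ahler manifold with a
Lagrangian fibration.
\end{conjecture}

Proofs of the SYZ conjecture have recently appeared in preprints of Engel
and Mauri \cite[Theorem 1.2]{EM} and of OpenAI \cite{OAI}. They make
Theorem~\ref{main} unconditional, but nothing here depends on them.

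\begin{definition}[Demailly, \cite{D}]\label{hyp}
Let $X$ be a projective manifold and $H$ an ample line bundle. Then $X$ is
{\em algebraically hyperbolic} if, for some $A>0$, the inequality
\[
2g(C)-2\geq A\deg\phi^*H
\]
holds for all smooth connected projective curves $C$ and all non-constant
morphisms $\phi\colon C\to X$.
\end{definition}

Any two Hermitian metrics on $X$ are comparable. Hence the choice of $H$ does
not matter, and one may equally measure degrees with a Hermitian form, as in
\cite{KV}. Clearly, such an $X$ contains no rational curves.

\begin{definition}
Fix $X$ and $H$ as above. The {\em nef threshold} of $D\in\NS(X)_\Q$ is
\[
\theta(D)=\min\{t\in\R \mid D+tH \text{ is nef}\}.
\]
\end{definition}

The minimum exists because the nef cone is closed, and $D+tH$ is nef for
$t\gg0$ but not for $t\ll0$. The class $D+tH$ is ample for $t>\theta(D)$, and
$\theta(aD)=a\,\theta(D)$ for rational $a>0$.

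\medskip

We shall use the following standard results.

\begin{theorem}\label{facts}
Let $X$ be a complex projective manifold of dimension $d$.
\begin{enumerate}
\item[(a)] (Cone theorem, \cite[Theorem 3.7]{KM}.) Let $\Delta$ be an
effective $\Q$-divisor, and let $\varepsilon>0$ be a rational number so small
that $(X,\varepsilon\Delta)$ is klt. If $X$ has no rational curves, then
$K_X+\varepsilon\Delta$ is nef.
\item[(b)] (Siu's criterion, \cite[Theorem 2.2.15]{L}.) If
$P,Q\in\NS(X)_\Q$ are nef and $P^d>d\,P^{d-1}\cdot Q$, then $P-Q$ is big. In
particular, it is the class of an effective $\Q$-divisor.
\item[(c)] (Effective freeness, \cite{AS}; see also \cite[Section 10.4]{L}.)
Put $m=\binom{d+1}{2}+1$. Then $K_X+mL$ is globally generated for every ample
line bundle $L$.
\end{enumerate}
\end{theorem}

In (c), all that matters is that $m$ does not depend on $L$.

\section{Main Results}

The first proposition is needed only for $\rho=2$. It is
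\cite[Proposition 3.1]{KV}, and we include a full proof.

\begin{proposition}\label{fibration}
If a projective hyperk\"ahler manifold $M$ is birational to a hyperk\"ahler
manifold $M'$ with a Lagrangian fibration, then $M$ is not algebraically
hyperbolic.
\end{proposition}

\begin{proof}
Being K\"ahler and Moishezon, $M'$ is projective. A general fiber is an
abelian variety $T$ with a non-constant rational map
$\psi\colon T\dashrightarrow M$, regular outside a closed set $Z$ of
codimension at least two. Let $H$ be very ample on $M$. Then $\psi^*H$ is
represented by a non-zero effective divisor $E$ on $T$, so $E\cdot C>0$ for a
smooth complete intersection curve $C\subset T$.

For each integer $k\geq1$ choose $a\in T$ outside the set
$\{z-kx\mid z\in Z,\ x\in C\}$, whose dimension is less than $\dim T$. Then
$x\mapsto\psi(a+kx)$ is a morphism $C\to M$. Its degree with respect to $H$ is
$k^2E\cdot C$, since $x\mapsto a+kx$ acts on $H^2(T,\R)$ as multiplication by
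$k^2$. These degrees are unbounded, while $C$ is fixed.
\end{proof}

The next proposition is the core of the argument.

\begin{proposition}\label{rational}
Let $X$ be an algebraically hyperbolic projective manifold of dimension
$d\geq2$ with trivial canonical bundle, and $H$ an ample line bundle. Then for
every $D\in\NS(X)_\Q$ the threshold $\theta=\theta(D)$ is rational, and
$(D+\theta H)^d=0$.
\end{proposition}

\begin{proof}
After scaling, we may assume that $D$ is the class of a line bundle. Put
$L_t=D+tH$, and take rational numbers $s<\theta<t$. Since $K_X$ is trivial and
$X$ has no rational curves, every effective $\Q$-divisor is nef by
Theorem~\ref{facts}(a). The class $L_s=L_t-(t-s)H$ is not nef, hence not
effective, and Theorem~\ref{facts}(b) gives
$L_t^d\leq d\,(t-s)\,L_t^{d-1}\cdot H$. Letting $s\to\theta$, we obtain
\begin{equation}\label{volume}
0<L_t^d\leq d\,(t-\theta)\,L_t^{d-1}\cdot H .
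\end{equation}
Letting $t\to\theta$ shows that $(D+\theta H)^d=0$.

Now take integers $k\geq1$ and $p>k\theta$. The line bundle
$L=kD+pH=kL_{p/k}$ is ample, so $mL$ is globally generated by
Theorem~\ref{facts}(c). By Bertini's theorem, $d-1$ general members of $|mL|$
meet in a smooth connected curve $C$. We have
$H\cdot C=m^{d-1}L^{d-1}\cdot H$ and, by adjunction,
$2g(C)-2=(d-1)\,m^dL^d$. Definition~\ref{hyp} and \eqref{volume} with $t=p/k$
now give
\begin{equation}\label{ratio}
A\leq\frac{2g(C)-2}{H\cdot C}
=(d-1)\,m\,\frac{L^d}{L^{d-1}\cdot H}
\leq d(d-1)\,m\,(p-k\theta).
\end{equation}
If $\theta$ were irrational, its positive multiples would be dense modulo
$\Z$, and $p-k\theta$ would take arbitrarily small positive values. This
contradicts \eqref{ratio}.
\end{proof}

\begin{lemma}\label{rank}
Suppose that a projective hyperk\"ahler manifold $M$ is algebraically
hyperbolic. Then $\rho\leq2$. If $\rho=2$, both boundary rays of the nef cone
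are spanned by integral classes on which $q$ vanishes.
\end{lemma}

\begin{proof}
Fix an ample $H$, and let $D\in H^\perp$ be a non-zero rational class. By
Proposition~\ref{rational} and \eqref{fujiki} we have $q(D+\theta(D)H)=0$, that
is,
\[
q(D)=-\theta(D)^2\,q(H),\qquad \theta(D)\in\Q .
\]
Since $q(D)<0$, we can therefore rescale $D$ by a rational number so that
$q(D)=-q(H)$. If $\rho\geq3$, do this for two orthogonal non-zero classes
$D_1,D_2\in H^\perp$. Then $q(D_1+D_2)=-2q(H)$, so the rational number
$\theta(D_1+D_2)$ has square $2$, which is absurd.

If $\rho=2$, the boundary rays are spanned by $D+\theta(D)H$ and
$-D+\theta(-D)H$. We have just seen that these classes are rational and
$q$-isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aut}]
Let $M$ be algebraically hyperbolic. As $M$ is simply connected,
$\Pic(M)=\NS(M)$ is a lattice. By Lemma~\ref{rank}, the nef cone is spanned by
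one or two rational rays. The sum of their primitive generators is an ample
line bundle preserved by $\Aut(M)$. Embed $M$ by a multiple of this bundle.
Then $\Aut(M)$ is the stabilizer of $M$ in the projective linear group, hence
a linear algebraic group. It is finite, because
$H^0(M,TM)\cong H^0(M,\Omega^1_M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $M$ is algebraically hyperbolic. Lemma~\ref{rank} excludes
$\rho\geq3$. For $\rho=2$ it provides a non-trivial nef line bundle $L$ with
$q(L)=0$. Conjecture~\ref{syz} and Proposition~\ref{fibration} then give a
contradiction.
\end{proof}

\begin{remark}
Proposition~\ref{rational} makes no use of the symplectic form, so it applies
to all projective Calabi--Yau manifolds. It gives no obstruction in Picard
rank one, where $D+\theta(D)H$ is always zero. That case, left open in
\cite{KV}, is not settled by our argument.
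\end{remark}

\end{document}
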